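\documentclass[aps,prd,12pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Minimal model of flavor with quaternion symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a renormalizable model of quark and lepton masses with a softly broken $Q_4$ symmetry, three SU(2) doublets and one charged singlet. No equality between Yukawa couplings and no vanishing vacuum expectation value is imposed. Any quark spectrum and CKM matrix can be reproduced exactly. For hierarchical lepton couplings the one-loop neutrino mass matrix depends, to per mille accuracy, on four real parameters. It predicts normal ordering, $\sin^2\theta_{23}=0.4754\pm0.0007$, $\cos\delta=-0.70\pm0.11$ and $m_1=5.7$~meV, in agreement with present oscillation data. We also prove that with two doublets no non-Abelian symmetry of the quark Yukawa couplings is compatible with the quark data at tree level, whatever the vacuum. Three doublets is therefore the minimum for every non-Abelian group.
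\end{abstract}

\maketitle

\section{Introduction}

A non-Abelian family symmetry can relate Yukawa couplings that are independent in the Standard Model (SM). In a renormalizable theory with no new fermions it has to act on the Higgs sector as well, and realistic constructions tend to accumulate scalar fields and special choices of vacuum expectation values (vevs). It is natural to ask how small such a model can be.

Aranda, Bonilla, Ramos and Rojas~\cite{ABRR} approached this question with the quaternion group $Q_4$ of order eight. Their model has four doublets, together with two charged singlets that generate neutrino masses through the Zee mechanism~\cite{Zee}. It assumes that one vev vanishes and that two independent Yukawa couplings coincide in each charged sector. Its neutrino spectrum is inverted. The latest global fits disfavor that ordering by $\Delta\chi^2\simeq14$ when all atmospheric data are included, and by less without them~\cite{NuFit,Valencia}.

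Later work reduced the scalar sector by giving up other features. Two doublets suffice for Zee models with an Abelian symmetry. The $Z_4$ model of~\cite{ABR} and the four-parameter model of Babu and Julio~\cite{BJ} again have an inverted spectrum, and the $Z_2$ model of~\cite{PJU} has six neutrino parameters and quasi-degenerate masses. Non-invertible selection rules have also been used~\cite{JNO}. Softly broken non-Abelian models with three doublets are known, but the $A_4$ model of~\cite{A4} describes only quarks, and the $S_3$ model of~\cite{BWX} needs three right-handed neutrinos.

Less is known about lower bounds. The vacuum must break a family symmetry of the quarks down to baryon number~\cite{LNS,nogo}, which rules out a single doublet. For two doublets, Cogollo and Silva~\cite{CS} found that $S_3$ passes the qualitative tests of non-zero masses, mixing and CP violation. Das, Dey and Pal~\cite{DDP} found that this model fails quantitatively for real couplings and real vevs near a particular direction.

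In this work we show that the minimum is exactly three, and that $Q_4$ attains it in a complete model of quarks and leptons. Compared with~\cite{ABRR}, the model has one doublet and one singlet fewer and needs neither alignment assumption. It gives normal ordering and determines $\theta_{23}$, the absolute neutrino masses and, up to a common sign, the leptonic phases. We know of no earlier non-Abelian model of both sectors with this field content. The lower bound holds for every group, finite or continuous, with complex couplings and vevs.

The neutrino texture that we obtain has been studied before. Its two zeros form pattern $A_1$ of~\cite{FGM,Xing}. The combination of these zeros with an equality was analyzed in~\cite{DR}, where a texture of this kind was obtained from scalar triplets. Frigerio, Kaneko, Ma and Tanimoto~\cite{FKMT} derived one of the zeros and the same equality from the quaternion group, using four triplets. Here all three relations come from a single Zee coupling.

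Section~\ref{model} defines and solves the model, and Section~\ref{potential} treats its vacuum. After the conclusions, three appendices contain the group theory, the proof of the lower bound, and the loop formula. All numbers are evaluated from the analytic expressions given, with no numerical scan.

\section{The model}
\label{model}

The fields are the SM fermions, three doublets $H_k$ and one charged singlet $\eta^+$. In the notation of Appendix~\ref{q4} they transform as
\begin{align}
Q&\sim\one_0\oplus\one_0\oplus\one_3, & u_R&\sim\one_0\oplus\one_0\oplus\one_3, & d_R&\sim\two\oplus\one_0,\nonumber\\
L&\sim\one_0\oplus\one_1\oplus\one_3, & e_R&\sim\two\oplus\one_3,\label{reps}\\
H&\sim\two\oplus\one_0, & \eta^+&\sim\one_2.\nonumber
\end{align}
All terms of dimension four respect $Q_4$. The quadratic and cubic terms of the potential may break it. The most general Yukawa interactions are
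\begin{equation}\label{lag}
-\mathcal L_Y=\overline Q\,M_u(\tilde H)\,u_R+\overline Q\,M_d(H)\,d_R+\overline L\,M_l(H)\,e_R
+\kappa\,\epsilon_{ij}\overline{L^c_{\mu i}}L_{\tau j}\,\eta^++h.c.,
\end{equation}
where the matrices are linear in the doublets and are given below. The singlet couples only to $L_\mu L_\tau$, since $L_eL_\mu\sim\one_1$ and $L_eL_\tau\sim\one_3$.

We write $\langle H_k^0\rangle=v_k$, with $v_1,v_2$ complex and $v_3>0$, and define
\begin{equation}
v_D^2=|v_1|^2+|v_2|^2,\qquad v^2=v_D^2+v_3^2=(174~{\rm GeV})^2,\qquad \cos\psi=\frac{|v_1|^2-|v_2|^2}{v_D^2}.
\end{equation}
A $Q_4$ transformation lets us take $|v_2|\le|v_1|$.

\subsection{Quark sector}

The quark mass matrices are
\begin{equation}\label{quarks}
M_u=v_3\begin{pmatrix}Y_{11}&Y_{12}&0\\Y_{21}&Y_{22}&0\\0&0&Y_t\end{pmatrix},\qquad
M_d=\begin{pmatrix}y_1v_1&y_1v_2&z_1v_3\\y_2v_1&y_2v_2&z_2v_3\\y_3v_1&-y_3v_2&0\end{pmatrix},
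\end{equation}
and we identify the unmixed up-type state with the top quark. These matrices reproduce \emph{any} non-zero quark masses and \emph{any} CKM matrix $V$.

To see this, start from the basis in which $M_u$ is diagonal. There $K\equiv M_dM_d^\dagger$ has to equal $V\diag(m_d^2,m_s^2,m_b^2)V^\dagger$. A unitary rotation of $Q_1$ and $Q_2$ sets $K_{13}=0$ and keeps $M_u$ in the form~(\ref{quarks}). With $y_1=0$, the remaining equations are
\begin{gather}
K_{11}=|z_1|^2v_3^2,\qquad K_{12}=z_1z_2^*v_3^2,\qquad K_{22}=|y_2|^2v_D^2+|z_2|^2v_3^2,\nonumber\\
K_{33}=|y_3|^2v_D^2,\qquad K_{23}=y_2y_3^*v_D^2\cos\psi .
\end{gather}
Put $S=K_{22}-|K_{12}|^2/K_{11}$, which is positive because $K$ is positive definite. For any non-zero $v_D$ and $v_3$ a solution is
\begin{gather}
z_1v_3=\sqrt{K_{11}},\qquad z_2v_3=\frac{K_{21}}{\sqrt{K_{11}}},\qquad y_2v_D=\sqrt S\,e^{i\arg K_{23}},\nonumber\\
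y_3v_D=\sqrt{K_{33}},\qquad \cos\psi=\frac{|K_{23}|}{\sqrt{SK_{33}}} .\label{solution}
\end{gather}
The last expression is less than one, since $\det K=K_{11}(SK_{33}-|K_{23}|^2)>0$.

Conversely, $y_1$ can always be rotated away, so the data force $\cot^2\psi=K_{11}|K_{23}|^2/\det K$. Let $e_i$ be the vectors of the basis just used. Then $e_1$ is orthogonal to both $e_3$ and $Ke_3$, whose cross product has norm $|K_{23}|$. The component of $e_1$ along the $k$-th down-type mass eigenstate therefore has modulus $|V_{ti}V_{tj}(m_i^2-m_j^2)/K_{23}|$, with $i,j,k$ distinct. Using these components to evaluate $K_{11}$ gives the exact relation
\begin{equation}\label{psi}
\cot^2\psi=\sum_{i<j}|V_{ti}V_{tj}|^2\left(\frac{m_j}{m_i}-\frac{m_i}{m_j}\right)^2,\qquad i,j\in\{d,s,b\}.
\end{equation}
The parameters at $M_Z$ in~\cite{AHS} correspond to $m_b/m_d=1058$, $m_b/m_s=53.3$, $|V_{td}|=0.00858$, $|V_{ts}|=0.0412$ and $|V_{tb}|=0.9991$. Hence $\cot^2\psi=87.1$ and
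\begin{equation}\label{ratio}
\sin\psi=0.107,\qquad |v_2/v_1|=\tan(\psi/2)=0.053 .
\end{equation}
The phases of the vevs and the ratio $v_D/v_3$ remain free.

The number of doublets cannot be lowered by choosing another group. Appendix~\ref{twodoublets} proves the following statement: \emph{if the SM quarks obtain their observed masses and mixing at tree level from at most two doublets, then every group of unitary transformations of the quarks and doublets that preserves the quark Yukawa couplings is Abelian.}

\subsection{Lepton sector}

The charged lepton mass matrix is
\begin{equation}\label{ml}
M_l=\begin{pmatrix}av_1&av_2&0\\bv_2&bv_1&0\\cv_1&-cv_2&hv_3\end{pmatrix},
\end{equation}
where $a,b,c,h$ and $\kappa$ are made positive by rephasing. As shown in Appendix~\ref{loop}, the scalar potential enters the one-loop neutrino masses only through the vevs and a complex vector $\xi$:
\begin{equation}\label{zee}
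M_\nu=FN+(FN)^T,\qquad N=M_l(v)M_l(\xi)^T,\qquad v_1\xi_1+v_2\xi_2+v_3\xi_3=0 .
\end{equation}
Here $M_l(\xi)$ is Eq.~(\ref{ml}) with $v_k\to\xi_k$, and the only non-zero entries of $F$ are $F_{\mu\tau}=-F_{\tau\mu}=1$. Multiplying out, and using the last relation to eliminate $\xi_3$, we obtain
\begin{equation}\label{general}
M_\nu=\begin{pmatrix}0&C&D\\C&A&B\\D&B&A\end{pmatrix},
\end{equation}
where, with $w=b^2+h^2-c^2$,
\begin{align}
A&=2bc\,(v_1\xi_2-v_2\xi_1), & B&=-w\,(v_1\xi_1+v_2\xi_2),\nonumber\\
C&=ac\,(v_1\xi_1-v_2\xi_2), & D&=-ab\,(v_1\xi_2+v_2\xi_1).\label{ABCD}
\end{align}
The two equal diagonal entries come from $N_{\tau\mu}=-N_{\mu\tau}$, which reflects the anticommutation of two quaternion units. Eq.~(\ref{general}) holds for every vacuum and all soft terms.

Only two components of $\xi$ are independent, so $A$ and $B$ determine $C$ and $D$. With $r=v_2/v_1$,
\begin{align}
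(1+r^2)\,C&=-r\,\frac ab\,A-(1-r^2)\frac{ac}{w}\,B,\label{C}\\
(1+r^2)\,D&=-(1-r^2)\frac{a}{2c}\,A+2r\,\frac{ab}{w}\,B.\label{D}
\end{align}

We must now say which coupling gives which charged lepton its mass. We work in the hierarchical region
\begin{equation}\label{region}
a<b/10,\qquad c<b/10,\qquad bv_D<hv_3/10,
\end{equation}
and all predictions below refer to it. The diagonal entries of $M_lM_l^\dagger$ are $a^2v_D^2$, $b^2v_D^2$ and $c^2v_D^2+h^2v_3^2$. Its $e\mu$, $e\tau$ and $\mu\tau$ entries are bounded in modulus by $abv_D^2\sin\psi$, $acv_D^2$ and $bcv_D^2\sin\psi$. By Eq.~(\ref{ratio}), the masses $(m_e,m_\mu,m_\tau)$ equal $(av_D,bv_D,hv_3)$ to within one percent, and the left-handed rotation angles satisfy
\begin{equation}\label{angles}
\theta_{e\mu}\lesssim\frac{m_e}{m_\mu}\sin\psi=5.1\times10^{-4},\qquad
\theta_{e\tau}\lesssim2\times10^{-6},\qquad \theta_{\mu\tau}\lesssim4\times10^{-5}.
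\end{equation}
Since $w>0.99\,b^2$, Eq.~(\ref{C}) gives
\begin{equation}
|C|<2.6\times10^{-4}\,|A|+4.9\times10^{-4}\,|B| .
\end{equation}
Up to corrections of order $10^{-3}$ times the largest neutrino mass, the matrix in the charged lepton mass basis is therefore
\begin{equation}\label{texture}
M_\nu=\begin{pmatrix}0&0&D\\0&A&B\\D&B&A\end{pmatrix}.
\end{equation}
Its physical parameters are $|A|$, $|B|$, $|D|$ and $\arg(B/A)$.

This texture can be solved analytically. Let $s_{ij}$, $c_{ij}$ and $t_{ij}$ be the sine, cosine and tangent of $\theta_{ij}$. In the standard parametrization,
\begin{equation}
M_\nu^*=R_{23}\,\Gamma M'\Gamma\,R_{23}^T,\qquad
M'=R_{13}R_{12}\diag(\tilde m_1,\tilde m_2,m_3)R_{12}^TR_{13}^T,
\end{equation}
up to rephasing. Here $R_{ij}$ are the usual real rotations, $\Gamma=\diag(1,1,e^{i\delta})$, and $\tilde m_{1,2}$ include the Majorana phases. Define
\begin{gather}
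\epsilon=t_{13}^2,\qquad k=\frac{t_{23}t_{13}}{c_{13}},\qquad \alpha=t_{12}^{-1}-t_{12},\qquad \beta=t_{12}^{-1}+t_{12},\nonumber\\
p=c_{12}^2\tilde m_1+s_{12}^2\tilde m_2,\qquad q=s_{12}c_{12}(\tilde m_2-\tilde m_1).
\end{gather}
The vanishing of the $ee$ entry means $p=-\epsilon m_3$, and then
\begin{equation}
M'=\begin{pmatrix}0&c_{13}q&t_{13}m_3\\c_{13}q&p+\alpha q&-s_{13}q\\t_{13}m_3&-s_{13}q&(1-\epsilon)m_3\end{pmatrix}.
\end{equation}
The vanishing of the $e\mu$ entry means $q=-km_3e^{i\delta}$. Since $\tilde m_1=p-t_{12}q$ and $\tilde m_2=p+q/t_{12}$, we recover the relations of~\cite{Xing},
\begin{equation}\label{masses}
\frac{\tilde m_1}{m_3}=-\epsilon+kt_{12}e^{i\delta},\qquad
\frac{\tilde m_2}{m_3}=-\epsilon-\frac{k}{t_{12}}e^{i\delta},
\end{equation}
and with them
\begin{equation}\label{rule1}
\frac{\Delta m_{21}^2}{\Delta m_{31}^2}=\frac{\beta k\,(\alpha k+2\epsilon\cos\delta)}{1-\epsilon^2-k^2t_{12}^2+2\epsilon kt_{12}\cos\delta}.
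\end{equation}

It remains to impose the equality. Put $\rho=-\epsilon e^{-2i\delta}-\alpha ke^{-i\delta}$. In units of $m_3e^{2i\delta}$, the sum of the $\tau\tau$ and $\mu\mu$ entries is $1-\epsilon+\rho$, and their difference is $(1-\epsilon-\rho)\cos2\theta_{23}-4\epsilon s_{23}^2$. Two complex numbers have equal moduli exactly when their sum and difference are orthogonal in the complex plane. Thus
\begin{equation}\label{rule2}
\cot^2\theta_{23}=1+4\epsilon\,\frac{1-\epsilon+\operatorname{Re}\rho}{(1-\epsilon)^2-|\rho|^2}.
\end{equation}

As input we take the ATM-IC23 variant of NuFit 7.0~\cite{NuFit}, with symmetrized errors:
\begin{align}
s_{12}^2&=0.3039\pm0.0055, & \Delta m_{21}^2&=(7.451\pm0.070)\times10^{-5}~{\rm eV}^2,\nonumber\\
s_{13}^2&=0.02240\pm0.00055, & \Delta m_{31}^2&=(2.514\pm0.015)\times10^{-3}~{\rm eV}^2 .
\end{align}
The central values give $\epsilon=0.022913$, $t_{12}=0.66074$, $\alpha=0.85272$, $\beta=2.17420$ and $k=0.15310\,t_{23}$.

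About $\theta_{23}$ we assume only that $t_{23}<2$. Eq.~(\ref{masses}) then gives $m_{1,2}<m_3/2$, so the ordering is normal. Also $|\rho|<0.29$, so Eq.~(\ref{rule2}) gives $t_{23}<1$ and in turn $|\rho|<0.154$. The fraction in Eq.~(\ref{rule2}) lies between $1/(1-\epsilon+|\rho|)$ and $1/(1-\epsilon-|\rho|)$. This confines $s_{23}^2$ to $(0.473,0.481)$ before the mass splittings are used.

Eq.~(\ref{rule1}) is a linear equation for $\cos\delta$, and alternating between it and Eq.~(\ref{rule2}) converges quickly. The starting value $\cot^2\theta_{23}=1.104$ gives $\cos\delta=-0.696$ and then $\cot^2\theta_{23}=1.1035$. The next step gives
\begin{equation}
k=0.14574,\qquad \cos\delta=-0.697,\qquad \operatorname{Re}\rho=0.0873,\qquad |\rho|^2=0.0120,
\end{equation}
and returns $\cot^2\theta_{23}=1.1035$. With the input errors propagated linearly and treated as independent, the model has the following properties:
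\begin{enumerate}
\item The atmospheric angle is in the first octant, with $\sin^2\theta_{23}=0.4754\pm0.0007$.
\item CP is violated, with $\cos\delta=-0.70\pm0.11$. That is, $\delta=(226\pm9)^\circ$ or its conjugate $(134\pm9)^\circ$. Eq.~(\ref{masses}) then fixes the Majorana phases.
\item The masses are $(m_1,m_2,m_3)=(5.7,\,10.4,\,50.5)$~meV, with sum $66.6\pm0.3$~meV.
\item The effective mass in neutrinoless double beta decay is negligible, and the one in beta decay is $|D|=10.5$~meV.
\end{enumerate}

Neither $\theta_{23}$ nor $\delta$ was an input. The same fit finds $\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}$ and $\delta=(207^{+24}_{-38})^\circ$, so the solution with $\delta=226^\circ$ lies inside both $1\sigma$ ranges. The independent fit of~\cite{Valencia} mildly prefers the second octant, and this solution lies inside its $2\sigma$ ranges. The sum of the masses exceeds the 95\% cosmological limit in $\Lambda$CDM, which is now close to the oscillation minimum of 59~meV. It is allowed if dark energy evolves~\cite{DESI}.

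Finally, we check that the solution is attained in the region~(\ref{region}). It has $|A|=26.9$~meV and $|B|=22.5$~meV. Take real vevs. The first line of Eq.~(\ref{ABCD}) can then be solved for $\xi_1$ and $\xi_2$, for any complex $A$ and $B$. Eq.~(\ref{D}) gives the required $|D|$ at $c\simeq1.3\,a\simeq0.006\,b$. At this point Eqs.~(\ref{C}) and~(\ref{angles}) limit the departure from Eq.~(\ref{texture}) to less than $0.03$~meV. This moves $\delta$ by at most about $2^\circ$ and $s_{23}^2$ by about $10^{-4}$, well below the quoted errors.

\section{Scalar potential}
\label{potential}

We now show that the required $v_k$ and $\xi_k$ can arise at a global minimum. Soft breaking is needed because an exactly $Q_4$ invariant potential for these three doublets has an accidental continuous symmetry~\cite{IV}. It also allows the new scalars to be heavy.

Choose any vevs and any unit vector $n\in\mathbb C^3$ orthogonal to them. Define $H_0=\sum_kv_k^*H_k/v$ and $H_A=\sum_kn_k^*H_k$, and let $H_B$ complete the orthonormal basis. With $X=\sum_kH_k^\dagger H_k$, consider
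\begin{align}
\mathcal V={}&\lambda(X-v^2)^2+\lambda'X|\eta|^2+\lambda_\eta|\eta|^4+M^2(H_A^\dagger H_A+H_B^\dagger H_B)+m_\eta^2|\eta|^2\nonumber\\
&-\left(\mu\,\eta^-\epsilon_{ij}H_{0i}H_{Aj}+h.c.\right),\label{V}
\end{align}
where all parameters are positive. The quartic terms are $Q_4$ invariant. The modulus of the cubic term is at most
\begin{equation}
2\mu|\eta||H_0||H_A|\le\frac{\mu^2}{\lambda'}|H_A|^2+\lambda'|H_0|^2|\eta|^2 .
\end{equation}
For $\mu^2<\lambda'M^2$ we therefore have $\mathcal V\ge0$, with equality only if $\eta=H_A=H_B=0$ and $|H_0|=v$. The chosen vacuum is the unique global minimum up to gauge transformations. Its only massless modes are the three Goldstone bosons, so it persists when the other allowed couplings are turned on with small values.

In Eq.~(\ref{V}) the singlet mixes only with $H_A^+$, through the entry $\mu v$ of the squared mass matrix. If $M_\pm$ are the two resulting masses, Eq.~(\ref{xi}) gives
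\begin{equation}\label{xiV}
\xi_k=\frac{\kappa\mu v}{16\pi^2}\,\frac{\ln(M_+^2/M_-^2)}{M_+^2-M_-^2}\,n_k^* .
\end{equation}
Every direction of $\xi$ allowed by Eq.~(\ref{zee}) is thus realized. For real vevs the data require $n$ to lie close to $(-v_2,v_1,0)/v_D$, at an angle $2(v/v_3)(bc/w)|B/A|$. This angle is $5\times10^{-5}$ for $v_D=v_3$. It is a ratio of two cubic couplings, and the model does not explain its size.

A rough estimate indicates that the scalars can be heavy enough to satisfy flavor constraints. At tree level $H_0$ has SM couplings, and there are no flavor changing neutral couplings in the up sector. Eq.~(\ref{solution}) gives $H_A$ the couplings $|Y_{sd}|\simeq2|V_{ts}|m_b/v_D$ and $|Y_{ds}|\simeq(m_d/m_s)|Y_{sd}|$. For a maximal phase, kaon mixing requires $M/|Y_{sd}Y_{ds}|^{1/2}\gtrsim3\times10^5$~TeV~\cite{INP}, or $M\gtrsim70\,(v/v_D)$~TeV. On the other hand, Eq.~(\ref{xiV}) with $|D|=10.5$~meV gives
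\begin{equation}
M\simeq30~{\rm TeV}\;\frac{v}{v_D}\,\frac{\kappa\mu}{M}\,\frac{\ln(M^2/m_\eta^2)}{1-m_\eta^2/M^2}.
\end{equation}
For $m_\eta=M/10$ and $\kappa\mu/M=0.7$ this is about $100\,(v/v_D)$~TeV. We have not carried out a full study of flavor observables.

\section{Conclusions}

Three doublets are necessary and sufficient for a non-Abelian symmetry of realistic quark Yukawa couplings. With the group $Q_4$, one additional charged singlet completes the description of all fermion masses and mixings. The quark data fix a ratio of vevs that keeps charged lepton mixing small, and the neutrino mass matrix is left with four parameters.

The Yukawa and vacuum alignments of~\cite{ABRR} are no longer needed, but the construction has its own costs: i) the symmetry is broken softly, ii) the fermion mass hierarchies, the ratio $|v_2/v_1|$ and one small ratio of cubic couplings are taken from the data, and iii) the quark sector has ten parameters, so it predicts no CKM relation. In return the neutrino sector is sharply testable. The model in the region~(\ref{region}) would be excluded by an inverted spectrum, by $\theta_{23}\ge45^\circ$, or by an observation of neutrinoless double beta decay.

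\appendix

\section{The group $Q_4$}
\label{q4}

The doublet $\two$ is given by the eight matrices $g=\pm1,\pm i\sigma_1,\pm i\sigma_2,\pm i\sigma_3$. With $\sigma_0=1$, the relations
\begin{equation}
g^\dagger\sigma_ag=\chi_a(g)\,\sigma_a,\qquad a=0,1,2,3,
\end{equation}
define the four singlets $\one_a$, with $\chi_a(g)=\pm1$. They obey $\one_a\otimes\one_a=\one_0$, and the product of two different non-trivial singlets is the third one.

We write $H_D=(H_1,H_2)^T\to gH_D$. The right-handed fermion doublets are written as rows, $f_D=(f_{R1},f_{R2})\to f_Dg^\dagger$, which is an equivalent representation because $g^*=\sigma_2g\sigma_2$. Then $f_D\sigma_aH_D\sim\one_a$. In particular,
\begin{equation}
f_{R1}H_1+f_{R2}H_2\sim\one_0,\qquad f_{R1}H_2+f_{R2}H_1\sim\one_1,\qquad f_{R1}H_1-f_{R2}H_2\sim\one_3 .
\end{equation}
These products give the rows of $M_d$ and $M_l$.

\section{Yukawa textures with two doublets}
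\label{twodoublets}

The proof of the lower bound uses only the following ranges, which comfortably contain the measured values~\cite{AHS}:
\begin{gather}
0<\frac{m_u}{m_c}\le0.003,\qquad \frac{m_c}{m_t}\le0.0045,\qquad 0.04\le\frac{m_d}{m_s}\le0.06,\qquad \frac{m_s}{m_b}\le0.022,\nonumber\\
0.038\le|V_{cb}|,|V_{ts}|\le0.05,\qquad 0.075\le\left|\frac{V_{ub}}{V_{cb}}\right|\le0.105,\qquad 0.18\le\left|\frac{V_{td}}{V_{ts}}\right|\le0.24 .\label{ranges}
\end{gather}
Nothing is assumed about the potential. The notation of this appendix is independent of the main text.

\subsection{Reduction to $S_3$}

Let $G$ be the compact group of all unitary transformations $g=(g_Q,g_u,g_d,g_H)$ that preserve the quark Yukawa couplings. Let $Z$ be its central subgroup of hypercharge and baryon number rotations.

If $g_H$ is a multiple of the identity, then $g\in Z$~\cite{LNS,nogo}. Indeed, a hypercharge rotation sets $g_H=1$, and then $g_Q$ commutes with both $M_uM_u^\dagger$ and $M_dM_d^\dagger$. The masses are distinct, and the third row and column of $V$ have no zeros, so $g_Q$ is a phase. The mass matrices are invertible, so $g_u$ and $g_d$ equal the same phase.

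Suppose there is one doublet, or two on which $G$ acts reducibly. Then $G/Z$ is a closed subgroup of U(1) and has a dense cyclic subgroup. As $Z$ is central, $G$ is Abelian.

Otherwise $G/Z$ is a closed subgroup of ${\rm PU}(2)={\rm SO}(3)$ that fixes no non-zero vector. It is then a dihedral group $D_n$ of order $2n\ge4$, a polyhedral group, O(2) or SO(3). Except for $D_n$ with $n$ odd, each of these contains two rotations by $\pi$ about perpendicular axes. The commutator of their preimages acts as $-1$ on the doublets, so it belongs to $Z$. Being a commutator, it acts on $Q$ and on $d_R$ with unit determinant, hence by cube roots of unity $\omega_Q$ and $\omega_d$. It multiplies $\overline QHd_R$ by $-\omega_Q^*\omega_d\neq1$, which is impossible.

Thus $G/Z=D_n$ with $n\ge3$ odd. Choose a basis and elements $r,s\in G$ with $r_H=\diag(\omega,\omega^{-1})$, $\omega=e^{2\pi i/n}$, and $s_H=\sigma_1$. Then $s^2$, $(rs)^2$ and $r^n$ are baryon number rotations. Multiplying $s$ and $r$ by such rotations, we arrange $s^2=(rs)^2=1$. Now $srs=r^{-1}$, so the central element $r^n$ equals its inverse. After multiplying $r$ by the baryon phase $-1$ if necessary, $r^n=1$. The quarks therefore carry ordinary representations of $D_n$. These are sums of doublets and of singlets on which $r=1$.

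Each three-dimensional representation contains a singlet, and $r$ forbids a Yukawa coupling between two singlets. For the masses to be non-zero, each of $Q$, $u_R$ and $d_R$ must then consist of a singlet and a doublet with $r$ eigenvalues $\omega^{\pm1}$. The doublet-doublet coupling must also be present, since otherwise the rank is at most two. This requires $\omega^{\pm1\pm1\pm1}=1$, so $n=3$.

Normalize the vevs so that $x=|v_1|^2$ and $y=|v_2|^2$ satisfy $x+y=1$, and use $s$ to arrange $x\ge y$. With a suitable ordering of the columns, the most general mass matrices are those of the $S_3$ model~\cite{CS},
\begin{equation}\label{s3}
M_d=\begin{pmatrix}a_dv_2&0&b_dv_1\\0&a_dv_1&\zeta_db_dv_2\\c_dv_1&\zeta c_dv_2&0\end{pmatrix},\qquad
M_u=\begin{pmatrix}a_uv_1^*&0&b_uv_2^*\\0&a_uv_2^*&\zeta_ub_uv_1^*\\c_uv_2^*&\zeta c_uv_1^*&0\end{pmatrix}.
\end{equation}
The couplings are complex, and the signs $\zeta,\zeta_d,\zeta_u$ give the action of $s$ on the three singlets. We now show that Eqs.~(\ref{s3}) and~(\ref{ranges}) are incompatible.

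\subsection{The third generation}

In either sector set the largest mass to one, write $K=MM^\dagger$, and let $a,b,c$ denote the moduli of the couplings. Let $\sigma^2=m_1^2+m_2^2+m_1^2m_2^2$, so that $\sigma_d\le0.023$ and $\sigma_u\le0.005$. The invariants of $K$ are
\begin{align}
\tr K&=a^2+b^2+c^2\in[1,1+\sigma^2],\nonumber\\
\sigma^2&=a^4xy+a^2(b^2+c^2)(x^2+y^2)+b^2c^2,\label{inv}\\
\det K&=a^2b^2c^2\Delta^2,\qquad \Delta_{u,d}=|v_1^3+\zeta\zeta_{u,d}v_2^3| .\nonumber
\end{align}
Let $\ell$ be the largest of $a,b,c$, and let $R$ be the sum of the squares of the other two. Eq.~(\ref{inv}) gives $\sigma^2\ge\ell^2R/2$ and $\ell^2\ge1/3$. Hence $R\le6\sigma^2$ and $\ell^2\ge1-R>0.996$. Repeating the argument gives $R\le2.01\sigma^2$ and $\ell^2>0.998$.

Let $\phi$ be the unit eigenvector of $K$ with eigenvalue one. For a unit vector $w$ put $P=1-ww^\dagger$. Projecting $K\phi=\phi$ gives $(1-PKP)P\phi=PKw\,(w^\dagger\phi)$. Whenever $\tr PKP<1$, the sine of the angle between $\phi$ and $w$ therefore obeys
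\begin{equation}
d(\phi,w)\equiv|P\phi|\le\frac{|PKw|}{1-\tr PKP}.
\end{equation}
There are three cases.
\begin{itemize}
\item[(a)] $\ell=a$. Eq.~(\ref{inv}) gives $xy\le\sigma^2/a^4$, so $y\le1.01\sigma^2$. Take $w=(0,1,0)$ in the down sector and $w=(1,0,0)$ in the up sector. Then $|PKw|^2=xy(b^4+a^2c^2)\le\sigma^2R/a^2$ and $\tr PKP\le a^2y+R$. Hence $d\le1.5\sigma^2$.
\item[(b)] $\ell=b$. Take $w$ along the third column of $M$. The matrix $K-b^2ww^\dagger$ is positive semidefinite with trace $R$, so $|PKw|\le R/2$ and $\tr PKP\le R$. Hence $d\le1.01\sigma^2$.
\item[(c)] $\ell=c$. Take $w=(0,0,1)$. Then $|PKw|^2=2a^2c^2xy\le\sigma^2$ and $\tr PKP=R$. Hence $d\le1.01\sigma$.
\end{itemize}
The function $d$ satisfies the triangle inequality, and the data require
\begin{equation}
0.038\le d(\phi_u,\phi_d)=\sqrt{1-|V_{tb}|^2}\le0.051 .
\end{equation}
If both sectors are in case (c), then $d(\phi_u,\phi_d)<0.029$. If exactly one is in case (c), or both are in case (a), then $w_u\perp w_d$ and $d(\phi_u,\phi_d)>0.9$. If one is in case (a) and the other in case (b), then $d(w_u,w_d)=\sqrt y$ and $d(\phi_u,\phi_d)<0.025$. Both sectors must therefore be in case (b).

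\subsection{The light generations}

Let $n_q$ be the component of the vector $(0,0,1)$ along the left-handed mass eigenstate $q$. This vector is orthogonal to $w_u$ and $w_d$. Hence $|n_b|\le1.01\sigma_d^2$ and $|n_t|\le1.01\sigma_u^2$, so that $|n_b|+|n_t|<5.7\times10^{-4}$ and $m_b|n_b|<0.024\,m_s$. The relations
\begin{equation}
n_b=V_{ub}^*n_u+V_{cb}^*n_c+V_{tb}^*n_t,\qquad n_t=V_{td}n_d+V_{ts}n_s+V_{tb}n_b
\end{equation}
show that $|n_c|$ is within $0.015$ of $|n_uV_{ub}/V_{cb}|$, and that $|n_s|$ is within $0.015$ of $|n_dV_{td}/V_{ts}|$. Together with normalization, this gives
\begin{equation}
0.059\le|n_c|\le0.12,\quad |n_u|\ge0.992,\qquad 0.158\le|n_s|\le0.255,\quad |n_d|\ge0.966 .
\end{equation}
In each sector consider
\begin{equation}
\Pi=K_{33}(K^{-1})_{33}=\Big(\sum_qm_q^2|n_q|^2\Big)\Big(\sum_q\frac{|n_q|^2}{m_q^2}\Big).
\end{equation}
Keeping a single term of the product gives a lower bound. Replacing the second factor by $1/m_d^2$ gives an upper bound in the down sector. Thus
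\begin{gather}
\Pi_u\ge\frac{m_c^2}{m_u^2}|n_un_c|^2>370,\qquad \Pi_d\ge\frac{m_s^2}{m_d^2}|n_dn_s|^2>6,\nonumber\\
\Pi_d\le1+\frac{m_s^2}{m_d^2}\,(0.255^2+0.024^2)<43 .\label{Pi}
\end{gather}
On the other hand, direct evaluation from Eq.~(\ref{s3}) gives $\Pi\Delta^2=x^2+y^2+xy\,a^2/b^2$. Since $a^2/b^2<0.0011$, both sectors satisfy
\begin{equation}
x^2+y^2\le\Pi\Delta^2\le1.001\,(x^2+y^2).
\end{equation}
If $\zeta_u=\zeta_d$, then $\Delta_u=\Delta_d$, and so $\Pi_u\le1.001\,\Pi_d$. If $\zeta_u=-\zeta_d$, then $\Delta_u^2+\Delta_d^2=2(x^3+y^3)\ge x^2+y^2$, and so $\Pi_u^{-1}+\Pi_d^{-1}>0.999$. Both conclusions contradict Eq.~(\ref{Pi}). The doublets cannot transform irreducibly, and $G$ is Abelian.

\section{One-loop neutrino masses}
\label{loop}

Consider any potential with a stable neutral vacuum. Expand the charged scalars in mass eigenstates $S_i^+$ with masses $M_i$:
\begin{equation}
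H_k^+=\sum_iU_{ki}S_i^+,\qquad \eta^+=\sum_iU_{\eta i}S_i^+ .
\end{equation}
Write $M_l(H)=\sum_kY_kH_k$. The Zee diagram~\cite{Zee} contains the vertex $\kappa F$, a charged lepton mass insertion and a vertex $Y_k^\dagger$; see~\cite{HG} for the case of two doublets with general couplings. As usual we neglect the lepton masses in the denominators. The integral for $S_i$ is then $(\ln M_i^2)/16\pi^2$ plus a divergent constant, which cancels because $\sum_iU_{\eta i}U_{ki}^*=0$. Up to an overall sign,
\begin{equation}\label{xi}
M_\nu=FM_l(v)\sum_k\xi_kY_k^\dagger+\text{transpose},\qquad
\xi_k=\frac{\kappa}{16\pi^2}\sum_iU_{\eta i}U_{ki}^*\ln M_i^2 .
\end{equation}
The $Y_k$ are real, so $\sum_k\xi_kY_k^\dagger=M_l(\xi)^T$.

The Goldstone boson is $\sum_kv_k^*H_k^+/v$. It has no $\eta$ component and does not contribute to the sum. Every other eigenstate is orthogonal to it, which means $\sum_kv_kU_{ki}^*=0$. Hence $\sum_kv_k\xi_k=0$, and Eq.~(\ref{zee}) follows.

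\begin{thebibliography}{99}
\bibitem{ABRR} A.~Aranda, C.~Bonilla, R.~Ramos and A.~D.~Rojas, ``Model of flavor with quaternion symmetry,'' arXiv:1105.6373.
\bibitem{Zee} A.~Zee, Phys.\ Lett.\ B {\bf 93}, 389 (1980).
\bibitem{NuFit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{Valencia} M.~Beccaria, D.~V.~Forero, P.~Mart\'inez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola and J.~W.~F.~Valle, arXiv:2612.18488.
\bibitem{ABR} A.~Aranda, C.~Bonilla and A.~D.~Rojas, arXiv:1110.1182.
\bibitem{BJ} K.~S.~Babu and J.~Julio, arXiv:1310.0303.
\bibitem{PJU} R.~Primulando, J.~Julio and P.~Uttayarat, arXiv:2201.01960.
\bibitem{JNO} H.~Jin, T.~Nomura and H.~Okada, arXiv:2605.23202.
\bibitem{A4} I.~Br\'ee, S.~Carr\^olo, J.~C.~Rom\~ao and J.~P.~Silva, arXiv:2301.04676.
\bibitem{BWX} K.~S.~Babu, Y.~Wu and S.~Xu, arXiv:2312.15828.
\bibitem{LNS} M.~Leurer, Y.~Nir and N.~Seiberg, Nucl.\ Phys.\ B {\bf 398}, 319 (1993).
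\bibitem{nogo} R.~Gonz\'alez Felipe, I.~P.~Ivanov, C.~C.~Nishi, H.~Ser\^odio and J.~P.~Silva, arXiv:1401.5807.
\bibitem{CS} D.~Cogollo and J.~P.~Silva, arXiv:1601.02659.
\bibitem{DDP} D.~Das, U.~K.~Dey and P.~B.~Pal, arXiv:1705.07784.
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow and D.~Marfatia, Phys.\ Lett.\ B {\bf 536}, 79 (2002).
\bibitem{Xing} Z.-z.~Xing, Phys.\ Lett.\ B {\bf 530}, 159 (2002).
\bibitem{DR} S.~Dev and D.~Raj, ``New hybrid textures for neutrino mass matrices,'' arXiv:2006.12019.
\bibitem{FKMT} M.~Frigerio, S.~Kaneko, E.~Ma and M.~Tanimoto, arXiv:hep-ph/0409187.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312.
\bibitem{DESI} DESI Collaboration, arXiv:2607.27410.
\bibitem{IV} I.~P.~Ivanov and E.~Vdovin, arXiv:1206.7108.
\bibitem{INP} G.~Isidori, Y.~Nir and G.~Perez, arXiv:1002.0900.
\bibitem{HG} J.~Herrero-Garc\'ia, T.~Ohlsson, S.~Riad and J.~Wir\'en, arXiv:1701.05345.
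\end{thebibliography}

\end{document}
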